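\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[The least polar degree]{The least polar degree of a hypersurface with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least polar degree of a hypersurface of degree $d$ in $\bP^n$ with isolated singularities, other than a cone, is $\lceil \frac12 d(d-2)(d-1)^{n-3}\rceil$, for surfaces of every degree $d\ge3$, and in every dimension when $d$ is large. For large $d$ we find all the extremal hypersurfaces. For arbitrary $n$ and $d$ we prove the bound up to a factor $2$.
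\end{abstract}

\maketitle

\section{Introduction}

Let $V=\{f=0\}\subset\bP^n$, $n\ge2$, be a complex hypersurface of degree $d\ge3$ with isolated singularities. Its \emph{polar degree} $\pol(V)$ is the degree of the rational map $\grad f:\bP^n\dashrightarrow\bP^n$. By Dimca and Papadima \cite{DP},
\begin{equation}\label{eq:DP}
\pol(V)=(d-1)^n-\sum_{p\in\Sing V}\mu(V,p),
\end{equation}
so to minimize the polar degree is to maximize the total Milnor number.

Huh \cite{Huh} proved that $\pol(V)=0$ only for cones, and classified the case $\pol(V)=1$. Siersma, Steenbrink and Tib\u ar \cite{SST} classified the case $\pol(V)=2$. They also proved Huh's conjecture that the set $K_k$ of pairs $(n,d)$ for which polar degree $k$ occurs is finite. For $k\ge3$ and $(n,d)\in K_k$, their estimates are
\[
n<\max\{k,\,5+3\log_2k\},\qquad d<\max\Big\{2+\ell,\ \frac{(n+\ell)(k+2)}{n-1}\Big\},
\]
where $\ell$ is the least integer with $\binom{n+\ell}{n}>k$. The resulting lower bounds for $\pol(V)$ grow at most linearly in $n$ and in $d$.

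For plane curves other than cones the least polar degree is $\lfloor d/2\rfloor$, by Shin \cite{Sh}, who extended P\l oski's bound \cite{Pl} for a single Milnor number. The curves found by P\l oski attain it and have one singular point. Adding $x_3^d+\dots+x_n^d$ to their equations gives polar degree $\lfloor d/2\rfloor(d-1)^{n-2}$. This is in general not the minimum. Put
\[
\pi(n,d):=\tfrac12\,d(d-2)(d-1)^{n-3},
\]
so that $\lceil\pi(2,d)\rceil=\lfloor d/2\rfloor$. In the next three theorems, $V$ has isolated singularities and is not a cone.

\begin{theorem}\label{t:min}
If $n\le3$, or if $d\ge(2^{n+2}n!)^3$, then
\[
\pol(V)\ge\pi(n,d).
\]
For all $n\ge2$ and $d\ge3$, the value $\lceil\pi(n,d)\rceil$ is attained by a hypersurface with one singular point.
\end{theorem}

\begin{theorem}\label{t:str}
Let $n\ge3$ and $d\ge(2^{n+2}n!)^3$. Then $\pol(V)\le\frac12d(d-1)^{n-2}$ if and only if, after a linear change of coordinates,
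\begin{equation}\label{eq:form}
f=G(x_0,q,x_3,\dots,x_n),\qquad q=x_1^2+x_0x_2,
\end{equation}
for some polynomial $G$.
\end{theorem}

Formula \eqref{eq:exact} below gives the polar degree of every hypersurface \eqref{eq:form}, and so identifies the extremal ones. With no restriction on $n$ and $d$ we have:

\begin{theorem}\label{t:all}
For all $n\ge2$ and $d\ge3$:
\begin{enumerate}
\item[(a)] $\pol(V)>\frac12\pi(n,d)$;
\item[(b)] $\pol(V)\ge (d-1)^n/(2d+s-1)$ if $V$ has $s\ge1$ singular points.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:K}
If $(n,d)\in K_k$ with $k\ge1$, then $d(d-2)(d-1)^{n-3}<4k$. In particular $n<5+\log_2(k/3)$, which is optimal for every $k=3\cdot2^j$. Moreover
\[
K_3=\{(2,3),(2,4),(2,5),(2,6),(2,7),(3,3),(4,3)\}.
\]
\end{corollary}

We conjecture that $\pol(V)\ge\pi(n,d)$ for all $n$ and $d$. We do not prove this when $n\ge4$ and $d<(2^{n+2}n!)^3$. For cubic threefolds it follows from \cite{Huh,SST}.

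The main idea is as follows. If $\pol(V)$ is small, then the Milnor fibre of $f$ has large cohomology in degree $n-1$; a related fact is used in \cite{Ah}. We realize this cohomology as an isotropic subspace for a bilinear form defined in the Milnor algebras of the singular points (Section \ref{s:iso}). The degeneracy of the form is measured by an intersection number $\varrho$, which we control by the vector bundle method of Bogomolov and Reider \cite{Bo,Re} (Section \ref{s:syz}). For $d$ large, the semicontinuity of the spectrum, used as in \cite{SST}, then yields many vector fields annihilating $f$, and finally a linear one (Section \ref{s:large}). The relation between such vector fields and the total Tjurina number is due to du Plessis and Wall \cite{dPW1}.

\section{The Milnor fibre and the isotropy argument}\label{s:iso}

\subsection{Polar varieties}
Our lower bounds are clear for smooth $V$. So let $V$ be singular and not a cone, and put
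\[
e=d-1,\qquad N=e^n,\qquad k=\pol(V)\ge1,\qquad\mu=N-k .
\]
A \emph{syzygy of degree $r$} is a vector field $\xi=\sum\xi_i\partial_i$ whose coefficients are forms of degree $r$, with $\xi(f)=0$. A nonzero syzygy has $r\ge1$, since $V$ is not a cone.

Let $\bk\subset\bC$ be a countable algebraically closed field over which $f$ is defined. Take a basis $v_0,\dots,v_n$ of $\bC^{n+1}$ whose entries are algebraically independent over $\bk$. It is general with respect to every object defined over $\bk$. Let $x_0,\dots,x_n$ be the dual coordinates, and set
\[
f_i=\partial_if,\qquad P=f(1,x_1,\dots,x_n),\qquad P_i=\partial_iP .
\]
For $p=(1:p_1:\dots:p_n)\in\Sing V$, let $g_p=f_0+\sum_{i\ge1}p_if_i\neq0$ be the derivative of $f$ in the direction $p$. In the chart $x_0=1$,
\begin{equation}\label{eq:g}
g_p=d\cdot P-\sum_{i\ge1}(x_i-p_i)P_i .
\end{equation}

Let $J=(f_0,\dots,f_n)$. Choose a smooth projective modification $X\to\bP^n$, defined over $\bk$ and trivial outside $\Sing V$, such that near the fibre over each singular point $p$
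\[
J\cO_X=\cO(-E_p),\qquad\big((g_p)+J^2\big)\cO_X=\cO(-E_p-D_p).
\]
Then $0\le D_p\le E_p$. Put $E=\sum E_p$, $D=\sum D_p$ and $M=eH-E$, where $H$ is the hyperplane class. The $f_i$ generate $\cO(M)$. We have $M^n=k$, $H\cdot M^{n-1}=e^{n-1}$ and $E\cdot M^{n-1}=\mu$.

By Bertini's theorem, the complete intersections
\[
\Gamma=\{f_2=\dots=f_n=0\},\qquad S=\{f_3=\dots=f_n=0\}
\]
are an integral curve and a normal surface. The same equations, read as sections of $\cO(M)$, define in $X$ the normalization $\tilde\Gamma$ of $\Gamma$ and a resolution $Y$ of $S$. Define
\[
\varrho_p=D_p\cdot M^{n-1},\qquad\varrho=\sum_p\varrho_p .
\]
The section $g_p$ of $\cO(M)$ vanishes on $D_p$, and $E_p\cdot\tilde\Gamma\le\dim\cO_{\Gamma,p}/(P_1)$. Hence
\begin{equation}\label{eq:rho}
\varrho_p\le k,\qquad\varrho_p\le\mu(V,p).
\end{equation}

\subsection{Cohomology classes and syzygies}
Let $F=\{f=1\}\subset\bC^{n+1}$ and $F'=F\cap\{x_0=0\}$. The variety $F'$ is the Milnor fibre of the isolated singularity $f|_{x_0=0}$, whose Milnor algebra we denote by $R=\bigoplus_{j=0}^\sigma R_j$, with $\sigma=n(d-2)$. By \cite[Theorem 1]{DP}, lifted to the $d$-fold covering, $F$ is obtained from $F'$ up to homotopy by attaching $dk$ cells of dimension $n$. So
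\begin{equation}\label{eq:chi}
(-1)^{n-1}(\chi(F)-1)=N-dk ,
\end{equation}
and $H^{n-1}(F)$ is a mixed Hodge substructure of $H^{n-1}(F')$ of dimension at least $N-dk$.

Let $\omega$ be the restriction to $F'$ of the contraction of $\rd x_1\wedge\dots\wedge\rd x_n$ with the Euler field. By Steenbrink \cite{St1}, the map $h\mapsto h\omega$ identifies $R_j$ with the Hodge graded piece of index $\lfloor n-(j+n)/d\rfloor$ of the eigenspace of $H^{n-1}(F')$ on which each $d$-th root of unity $\zeta$ acts by $\zeta^{j+n}$. The invariant part of $H^{n-1}(F')$ is pure of weight $n$, and the rest is pure of weight $n-1$. Thus $H^{n-1}(F)$ defines a graded subspace $\bar C\subset R$, and by Hodge symmetry
\begin{equation}\label{eq:C}
\dim\bar C\ge N-dk,\qquad\dim\bar C_j=\dim\bar C_{\sigma-j}.
\end{equation}
The next lemma is a form of the comparison between the Hodge and pole order filtrations \cite{DD,DS}.

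\begin{lemma}\label{l:lift}
Every element of $\bar C_j$ is the class of $\xi_0|_{x_0=0}$ for a syzygy $\xi$ of degree $j$ with $\dv\xi=0$.
\end{lemma}

\begin{proof}
Write $j+n=(n-\kappa)d-i$ with $0\le i<d$. By strictness, the element comes from a class of Hodge level at least $\kappa$ in the $\zeta^{-i}$-eigenspace of $H^{n-1}(F)$. Let $\nu:X'\to\bP^n$ be an embedded resolution of $V$, trivial over $U=\bP^n\setminus\Sing V$. By \cite[\S3]{EV}, the class comes from the hypercohomology of
\[
\Omega^{\ge\kappa}_{X'}(\log\nu^{-1}V)\otimes\mathcal L,\qquad
\mathcal L=\nu^*\cO(-i)\big(\lfloor\tfrac id\nu^*V\rfloor\big),
\]
with differential $f^{-i/d}\circ\rd\circ f^{i/d}$. Over $U$ this is a subcomplex of the complex with terms
\[
f^{-(l-\kappa+1)}\,\Omega^l\big((l-\kappa+1)d-i\big),\qquad l\ge\kappa .
\]
The successive obstructions to representing the class there by a closed global $(n-1)$-form lie in $H^{n-1-l}(U,\cdot)$ of the $l$-th term, for $\kappa\le l\le n-2$. For $l\ge1$ these groups are the same as on $\bP^n$, and they vanish by Bott's theorem. For $l=\kappa=0$, the obstruction comes from $H^{n-1}(X',\nu^*\cO(d-i))=0$, because $f\mathcal L\subset\nu^*\cO(d-i)$.

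So the class is that of $\eta|_F$, where $\eta$ is a polynomial $(n-1)$-form on $\bC^{n+1}$, homogeneous of degree $j+n$ and killed by contraction with the Euler field, and $f^{-(j+n)/d}\eta$ is closed. Hence $\rd f\wedge\rd\eta=0$. Define $\xi$ by $\rd\eta=(j+n)\,\iota_\xi(\rd x_0\wedge\dots\wedge\rd x_n)$. Then $\xi(f)=0$ and $\dv\xi=0$. Contraction with the Euler field gives $\eta|_{F'}=\xi_0\omega$.
\end{proof}

For such a syzygy put $\phi=\xi_0$ and $a=\frac1d\sum_{i\ge1}(x_i\xi_0-\xi_i)\partial_i$ in the chart $x_0=1$. Euler's formula gives
\begin{equation}\label{eq:closed}
a(P)=P\phi,\qquad\dv a=\frac{j+n}{d}\,\phi,\qquad\deg\phi\le j .
\end{equation}
The algebra $Q=\bC[x_1,\dots,x_n]/(P_1,\dots,P_n)$, filtered by degree, has associated graded algebra $R$. Lifting bases of the $\bar C_j$, we obtain a subspace
\[
C=\bigoplus_jC_j\subset Q,\qquad\dim C_j=\dim\bar C_j,
\]
such that every element of $C_j$ has a representative satisfying \eqref{eq:closed}.

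Let $Q_p$ be the local factor of $Q$ at $p$, and let $\cN_p\subset Q_p$ be the annihilator of $P$. By \eqref{eq:closed},
\[
C\subset\cN:=\bigoplus_{p\in\Sing V}\cN_p .
\]

\subsection{Residues and the $V$-filtration}
The algebra $Q_p$ carries the perfect pairing $\langle\phi,\psi\rangle_p=\Res_p(\phi\psi/\Pi)$, where $\Pi=P_1\cdots P_n$. It makes $Q_p/PQ_p$ dual to $\cN_p$. By the Euler--Jacobi theorem, the sum of $\langle\phi,\psi\rangle_p$ over all critical points of $P$ is zero if $\deg(\phi\psi)<\sigma$.

For $p\in\Sing V$, the $V$-filtration of the Brieskorn lattice induces a decreasing filtration $\cV^\alpha$ of $Q_p$. We normalize the spectrum to lie in $]0,n[$, which shifts the one in \cite{SST} by $1$. We use the following known properties; see \cite[\S1]{JKSY} for an account.
\begin{description}
\item[Spectrum] $\dim\gr_\cV^\alpha Q_p$ is the multiplicity of $\alpha$ in the spectrum, which is symmetric about $n/2$ \cite{ScSt}.
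\item[Orthogonality] $\langle\cV^\alpha,\cV^{\alpha'}\rangle_p=0$ if $\alpha+\alpha'>n$ \cite{Sa}.
\item[Multiplication] $P\cV^\alpha\subset\cV^{\alpha+1}$ and $\mathfrak m_p\cV^\alpha\subset\cV^{>\alpha}$. For the latter see \cite[4.11]{DS}: by \cite[Proposition 1.4]{JKSY}, $\gr^\alpha_\cV Q_p$ is a quotient of a Hodge graded piece of a Hodge module supported at $p$.
\item[Multiplier ideals] For $0<\alpha<1$, the multiplier ideal $\mathcal J(\alpha V)$ maps into $\cV^{>\alpha}$ \cite[1.3, 1.4]{JKSY}.
\item[Semicontinuity] For each $\alpha$, the singular points of $V$ have together at most $\sum_{j+n>\alpha d}\dim R_j$ spectral numbers greater than $\alpha$; see \cite{St2} and \cite[\S2.2]{SST}.
\end{description}

For $\phi\in\cN_p$, choose a germ of vector field $a=\sum a_i\partial_i$ with $a(P)=P\phi$. With $y=x_1-p_1$, define
\[
\delta(\phi)=\dv a,\qquad\beta(\phi)=d\cdot a_1-y\phi\qquad\text{in }Q_p/PQ_p .
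\]
These do not depend on the choices, because $P_1,\dots,P_n$ is a regular sequence. Note that $a_1=\delta(y\phi)-y\delta(\phi)$. In the Brieskorn lattice, $\partial_tt\,[\phi\,\rd x]=[\dv a\,\rd x]$. Therefore $\delta$ and $\beta$ preserve $\cV$, and by \eqref{eq:closed}
\begin{equation}\label{eq:CV}
C_j\subset\cV^{(j+n)/d}\quad\text{at every singular point.}
\end{equation}

\begin{lemma}\label{l:res}
For $\phi,\psi\in\cN_p$ one has $\langle\delta\phi,\psi\rangle_p+\langle\phi,\delta\psi\rangle_p=n\langle\phi,\psi\rangle_p$.
\end{lemma}

\begin{proof}
We use K.~Saito's first higher residue pairing \cite{KS}, which is skew-symmetric:
\[
K(\phi,\psi)=\frac12\sum_i\Res_p\frac{\psi\,\partial_i\phi-\phi\,\partial_i\psi}{P_i\,\Pi}.
\]
Directly, $K(P\phi,\psi)-K(\phi,P\psi)=n\langle\phi,\psi\rangle_p$. Terms without a pole along $P_l$ have residue zero, so
\[
2K(uP_l,\psi)=\Res_p\frac{\psi\,\partial_lu-u\,\partial_l\psi}{\Pi}-\Res_p\Big(u\psi\,\partial_l\frac1\Pi\Big)=2\langle\partial_lu,\psi\rangle_p
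\]
by integration by parts. Thus $K(a(P),\psi)=\langle\dv a,\psi\rangle_p$, and the lemma follows.
\end{proof}

\subsection{Isotropic subspaces}
Consider the bilinear form
\[
\Phi(\phi,\psi)=\sum_{p\in\Sing V}\langle\beta\phi,\psi\rangle_p
\]
on $\cN$. We call a subspace \emph{isotropic} if $\Phi$ vanishes identically on it.

\begin{proposition}\label{p:iso}
The subspace $C$ is isotropic.
\end{proposition}

\begin{proof}
Let $\phi\in C_j$ and $\psi\in C_{j'}$. Lemma \ref{l:res}, applied to $(\phi,\psi)$ and to $(y\phi,\psi)$, gives
\[
(\sigma-j-j')\langle\phi,\psi\rangle_p=0,\qquad
\langle\beta\phi,\psi\rangle_p=(\sigma-1-j-j')\langle y\phi,\psi\rangle_p .
\]
This settles the case $j+j'=\sigma-1$. If $j+j'\ge\sigma$, then $\langle y\phi,\psi\rangle_p=0$ by \eqref{eq:CV}, since $y$ strictly raises $\cV$. If $j+j'\le\sigma-2$, then $\langle y\phi,\psi\rangle_p=\langle x_1\phi,\psi\rangle_p$ by the first identity. These numbers add up to zero by the Euler--Jacobi theorem, because $\phi$ has zero component at the critical points outside $V$.
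\end{proof}

\begin{proposition}\label{p:dim}
Every isotropic subspace $I\subset\cN$ satisfies $2\dim I\le\mu+\varrho$.
\end{proposition}

\begin{proof}
The map $\beta:\cN\to\cN^*$ sends $I$ into its annihilator. Hence $2\dim I\le\dim\cN+\dim\operatorname{coker}\beta$.

Fix $p$ and let $A=\cO_{\Gamma,p}$. By \eqref{eq:g} we have $Q_p/PQ_p=A/(g_p,P_1)$, and $\beta(\phi)$ is the class of the element $b\in A$ with $g_p\phi=bP_1$. The cokernel of $\beta$ at $p$ is therefore $A/((g_p:P_1)+(P_1))$. Multiplication by $P_1$ identifies it with $(g_p,P_1)/(g_p,P_1^2)$. So $p$ contributes $\dim A/(g_p,P_1^2)$ to the right hand side above. This is at most the colength of a general combination of $g_p$ and $P_1^2$, which is $(E_p+D_p)\cdot\tilde\Gamma$. Now sum over $p$.
\end{proof}

The two propositions and \eqref{eq:C} give
\begin{equation}\label{eq:key}
N\le(2d-1)k+\varrho .
\end{equation}

\section{Syzygies of small degree}\label{s:syz}

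\subsection{Instability on the polar surface}

\begin{proposition}\label{p:bog}
Let $w=k+\varrho^2/\mu$. If $w>4k$, then there is a nonzero syzygy of some degree $r$ with $rw\le2ek$. In particular $1\le r<e/2$.
\end{proposition}

\begin{proof}
We work on $Y$, where $H^2=e^{n-2}$, $M^2=k$, $E^2=-\mu$ and $M\cdot D=\varrho$. On a smooth projective surface generically finite over $Y$, we keep the same letters for pull-backs and divide intersection numbers by the degree over $Y$. Let $\cK$ be the kernel of $(f_0,f_1,f_2):\cO^3\to\cO(M)$. It has $c_1=-M$ and $c_2=k$.

\smallskip\noindent\emph{Step 1: a nef divisor.}
The divisor $-(E+D)$ has nonnegative degree on the curves lying over $\Sing V$. So $(E+D)(E-D)\le0$, that is, $D^2\ge-\mu$. With $\varepsilon=\varrho/\mu\le1$ we get $(M+\varepsilon D)^2\ge w$. Since $M$ is nef, the nef part of the Zariski decomposition of $M+\varepsilon D$ is
\[
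L=M+\Delta,\qquad0\le\Delta\le\varepsilon D,\qquad L^2\ge w .
\]
After a generically finite covering we may assume that $\Delta$ is integral.

\smallskip\noindent\emph{Step 2: an unstable bundle.}
On the part of $\Delta$ lying over $p$, the vector $(1,p_1,p_2)$ is a nowhere vanishing section of $\cK$. This gives a surjection $\cK\to\cO_\Delta(-M)$. Its kernel $\cE$ is a rank two bundle with
\[
\cK(-\Delta)\subset\cE\subset\cK,\qquad c_1(\cE)=-L,\qquad c_2(\cE)=k .
\]
As $L^2>4k$, Bogomolov's theorem \cite{Bo,Re} gives a saturated subsheaf $\cO(-A)\subset\cE$ with $L-2A$ in the open positive cone. Hence
\[
\lambda:=\frac{A\cdot H}{L\cdot H}<\frac12,\qquad\text{where }L\cdot H=eH^2 .
\]
Let $\cO(-\Xi)$ be its saturation in $\cK$. Blow up and take both saturations again, so that $\cO(-\Xi)$ becomes a subbundle of $\cK$. This does not change $\lambda$. Now $\Xi$ is base point free, $A=\Xi+\Delta'$ with $0\le\Delta'\le\Delta$, and comparing second Chern classes gives
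\[
\Xi(M-\Xi)=k,\qquad A(L-A)\le k .
\]
Since $A(L-A)=\Xi(M-\Xi)+\Xi(\Delta-\Delta')+\Delta'(L-A)$, we get $A\Delta'\ge L\Delta'\ge0$. Therefore $A^2=A\Xi+A\Delta'\ge0$. We have $(A-\lambda L)H=0$, so $(A-\lambda L)^2\le0$ by the Hodge index theorem. Thus
\begin{equation}\label{eq:lambda}
\lambda^2w\le2\lambda\,AL-A^2\le2\lambda(k+A^2)-A^2\le2\lambda k .
\end{equation}

\smallskip\noindent\emph{Step 3: descent.}
Let $\mathbf L$ be an algebraic closure of $\bC(S)$. Each line in $\cK\otimes\mathbf L$ defines a subbundle $\cO(-\Xi)\subset\cK$ on some covering. Call $\Xi H/H^2$ its height. For two distinct lines, taking the determinant shows that $\Xi+\Xi'-M$ is effective, so their heights add up to at least $e$. Our line has height $e\lambda<e/2$, and it is thus the only one of height less than $e/2$.

Let $\bk'$ be the field generated over $\bk$ by the entries of the $v_i$. The automorphisms of $\mathbf L$ that fix $\bk'(S)$ and preserve $\bC$ also preserve heights, and their fixed field is $\bk'(S)$. So our line is defined over $\bk'(S)$. This is the function field of the $\bk$-variety
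\[
\{(x,v_0,\dots,v_n)\mid x\notin\Sing V,\ \partial_{v_i}f(x)=0\text{ for }i\ge3\}.
\]
That variety is a vector bundle over $\bP^n\setminus\Sing V$, so its Picard group is generated by $\cO(1)$. Hence the line is spanned on $S\setminus\Sing V$ by three sections $\xi_0,\xi_1,\xi_2$ of some $\cO(r)$ with finitely many common zeros. Its height is then $r$, so $r=e\lambda$.

As $S$ is a normal complete intersection, the $\xi_i$ are restrictions of forms of degree $r$. They satisfy $\xi_0f_0+\xi_1f_1+\xi_2f_2\in(f_3,\dots,f_n)$, which gives a nonzero syzygy of degree $r$. Thus $r\ge1$, and \eqref{eq:lambda} reads $rw\le2ek$.
\end{proof}

\subsection{An upper bound for $\varrho$}

\begin{lemma}\label{l:wr}
If $d\ge n+2$ and there is a nonzero syzygy $\xi$ of degree $r$, then $\varrho\le2(3r-1)e^{n-1}$.
\end{lemma}

\begin{proof}
We may take $\xi$ defined over $\bk$. Let $G_i$ be the exceptional prime divisors of $X$, and write $E=\sum a_iG_i$ and $D=\sum c_iG_i$. If $G_i$ lies over $p$, put $\xi'_l=\xi_l-p_l\xi_0$ for $1\le l\le n$, and $b_i=\min_l\ord_{G_i}\xi'_l$. This is finite because $V$ is not a cone. Let $B=\sum b_iG_i$. We prove that
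\[
\varrho\le2B\cdot M^{n-1}\qquad\text{and}\qquad B\cdot M^{n-1}\le(3r-1)e^{n-1}.
\]

\smallskip\noindent\emph{The first inequality.}
Let $Z_i=G_i\cap Y$, which is a reduced curve or empty. The $\xi'_l$ induce sections of $\cO(-B)|_{G_i}$ that are not all zero, so $-B\cdot Z_i\ge0$.

Suppose that $c_i>b_i$. Then the gradient map sends each $z\in G_i$ to a hyperplane $h_z\subset\bC^{n+1}$ containing $p$. For general $z$, the sections $\xi'_l$ define a line in $\bC^{n+1}/\bC p$. Both $\xi'_1$ and $\xi'_2$ vanish at $z$ exactly when this line lies in the span of $v_3,\dots,v_n$. This fails for general $v_3,\dots,v_n\in h_z$, since $\dim h_z/\bC p=n-1$. The tuples $(z,v_3,\dots,v_n)$ with $v_l\in h_z$ form an irreducible variety of dimension $(n+1)(n-2)+1$. So for our general basis, $\xi'_1$ and $\xi'_2$ have finitely many common zeros on $Z_i$.

On $Z_i$, the sections $f_1,f_2$ generate $\cO(M)$, and the identity $\xi_0g_p+\sum\xi'_lf_l=0$ reduces to $\xi'_1f_1+\xi'_2f_2=0$. Hence $(\xi'_1,\xi'_2)=u\,(f_2,-f_1)$ for a section $u$ of $\cO(-B-M)|_{Z_i}$ with finitely many zeros. Thus $M\cdot Z_i\le-B\cdot Z_i$ whenever $c_i>b_i$. Since $c_i\le a_i$,
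\[
\varrho=\sum c_i\,M Z_i\le\sum b_i\,M Z_i-\sum a_i\,B Z_i=B(M-E)M^{n-2}=2B\cdot M^{n-1}.
\]

\smallskip\noindent\emph{The second inequality.}
For linear forms $\ell,\ell'$, consider the form $W=\xi(\ell)\,\xi^2(\ell')-\xi(\ell')\,\xi^2(\ell)$ of degree $3r-1$.

Suppose that all these forms vanish. Then the trajectories of $\xi$ lie on lines, so $f(x+t\xi(x))=f(x)$. Write $\grad f(x+t\xi(x))=\sum\gamma_lt^l$, with row vectors $\gamma_l$. Differentiating in $x$ gives $\gamma_l=\gamma_0(-T)^l$, where $T$ is the Jacobian matrix of $\xi$. As $\gamma_l=0$ for large $l$, and $T$ has size $n+1\le e$, we get $\grad f(\xi(x))=\gamma_e=0$. Since $\Sing V$ is finite, $\xi$ has constant direction, and $V$ is a cone. So we may fix some $W\neq0$.

From $\xi(f)=0$ we get $\xi(J)\subset J$. The local flow of $\sum_{l\ge1}(\xi_l-x_l\xi_0)\partial_l$ in the chart $x_0=1$ therefore lifts to the normalized blow-up of $J$, and preserves each of its exceptional divisors. These include all $G_i$ with $G_i\cdot M^{n-1}>0$. For such $G_i$ it follows that $\ord_{G_i}\xi(u)\ge\ord_{G_i}u$ for every form $u$. Since $W$ depends only on $\ell\wedge\ell'$, we may assume $\ell(p)=0$, and then $\ord_{G_i}W\ge b_i$. Intersecting the divisor of $W$ with $M^{n-1}$ gives the inequality.
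\end{proof}

\begin{corollary}\label{c:rho}
If $d\ge n+2$, then $\varrho^3\le12kN^2$.
\end{corollary}

\begin{proof}
If $w\le4k$, then $\varrho^2\le3kN$, and $\varrho\le N$. Otherwise multiply the inequalities $r\varrho^2\le2ekN$ and $\varrho\le6re^{n-1}$.
\end{proof}

\section{Hypersurfaces with a linear syzygy}\label{s:lin}

These hypersurfaces and their singularities were studied in detail by du Plessis and Wall \cite{dPW2}. We give short proofs of what we need. In this section $n\ge3$, and the coordinates are no longer general.

\subsection{The extremal family}
Let $u$ be a form of degree $d$ in $l\ge1$ variables whose critical locus has dimension at most $1$. For $l\ge3$, let $\pol(u)$ be the polar degree of $\{u=0\}$. For $l=2$, let it be the number of distinct roots minus one. For $l=1$, let it be $0$ if $u=0$ and $1$ otherwise. In all cases $0\le\pol(u)\le e^{l-1}$, and $\pol(u)=0$ exactly when $u$ depends on fewer than $l$ linear forms. By \eqref{eq:chi}, which also holds for cones and smooth hypersurfaces, or directly if $l\le2$,
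\begin{equation}\label{eq:chiu}
(-1)^l\big(\chi(\{u=1\})-1\big)=e^{l-1}-d\pol(u).
\end{equation}

\begin{lemma}\label{l:exact}
Let $V$ be given by \eqref{eq:form} and have isolated singularities. Let $u_1=G(0,x_1^2,x_3,\dots,x_n)$ and $u_2=G(0,0,x_3,\dots,x_n)$, viewed as forms in $n-1$ and $n-2$ variables. Then
\begin{equation}\label{eq:exact}
\pol(V)=\pi(n,d)+\tfrac12\big(\pol(u_1)+\pol(u_2)\big).
\end{equation}
In particular $\pi(n,d)\le\pol(V)\le\frac12de^{n-2}$.
\end{lemma}

\begin{proof}
The map $(x_0,q,x_3,\dots,x_n):\bC^{n+1}\to\bC^n$ is onto, with one-dimensional fibres. So the weighted homogeneous polynomial $G$ has an isolated critical point. Its Milnor number is $\frac12(e-1)e^{n-1}$. The critical locus of $f|_{x_0=0}$ has dimension at most $2$, and it is the product of that of $u_1$ with a line. As $u_1$ is even in $x_1$, the critical points of $u_2$ are critical for $u_1$. Thus \eqref{eq:chiu} applies to both forms.

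Put $\chi_i=\chi(\{u_i=1\})$. Where $x_0\ne0$, the variety $F$ is the product of $\{G=1\}$ with a line. Along $x_0=0$, the varieties $F$ and $\{G=1\}$ have Euler characteristics $\chi_1$ and $\frac12(\chi_1+\chi_2)$. Hence $\chi(F)=\chi(\{G=1\})+\frac12(\chi_1-\chi_2)$, that is,
\[
2(N-dk)=(e-1)e^{n-1}+e^{n-2}+e^{n-3}-d\pol(u_1)-d\pol(u_2).
\]
Since $2\pi(n,d)=e^{n-1}-e^{n-3}$, this is \eqref{eq:exact}.
\end{proof}

Consider the following equations:
\begin{equation}\label{eq:ex}
\begin{array}{ll}
x_0^d+x_0x_3^{d-1}+q^{d/2}+x_4^d+\dots+x_n^d&(d\text{ even},\ n\ge3),\\[2pt]
x_0^d+x_0x_3^{d-1}+x_4q^{(d-1)/2}+x_4^d+\dots+x_n^d&(d\text{ odd},\ n\ge4),\\[2pt]
x_0^d+x_0q^{(d-1)/2}+x_3^d&(d\text{ odd},\ n=3).
\end{array}
\end{equation}
In each case $G$ has an isolated critical point. A critical point of $f$ with $\partial G/\partial q\neq0$ would satisfy $x_0=x_1=0$. This forces the second case with $d=3$ and $x_4\ne0$, and there $\partial_4f\neq0$. So $(0:0:1:0:\dots:0)$ is the only singular point.

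In the first two cases $u_1$ and $u_2$ do not involve $x_3$. In the third, $\pol(u_1)=0$ and $\pol(u_2)=1$. By \eqref{eq:exact}, the polar degree is always $\lceil\pi(n,d)\rceil$. For $(n,d)=(4,3)$ we recover the known cubic threefold with a $T_{2,6,6}$ singularity, cf.\ \cite{Huh,Vi}.

\subsection{The other linear syzygies}

\begin{lemma}\label{l:lin}
Let $d\ge4$, and suppose that there is a nonzero syzygy $\xi$ of degree $1$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $dk\ge(e-1)e^{n-1}$;
\item[(ii)] $f$ has the form \eqref{eq:form} in suitable coordinates;
\item[(iii)] $d=4$ and $8k\ge e^n-e^{n-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi$ is not nilpotent, then the stabilizer of $f$ contains a subgroup $\bC^*$. Its fixed subspace $\Lambda$ has dimension at most $n-1$, since $V$ is not a cone. The critical points of $f|_\Lambda$ are critical for $f$, and $\chi(F)=\chi(F\cap\Lambda)$. So \eqref{eq:chi} and \eqref{eq:chiu} give $N-dk\le e^{n-1}$, which is (i).

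Let $\xi$ be nilpotent, with largest Jordan block of size $l+1$. Complete it to an $\mathfrak{sl}_2$-triple, and take coordinates that are weight vectors. All monomials of $f$ have weight $\ge0$. So those of $\partial_if$ have weight $\ge-l$, and weight $>-l$ unless $x_i$ has weight $l$.

Consequently, $\grad f$ vanishes at every point whose nonzero coordinates all have weight $<-l/e$. There is therefore only one coordinate of such weight. In particular, there is only one block of size $l+1$, and $l-2\le l/e$. So $l\le2$, or $l=e=3$.

If $l\le2$, then $-1<-l/e$, so the other blocks are trivial. For $l=1$, $V$ would be a cone. For $l=2$ we may write $\xi=x_0\partial_1-2x_1\partial_2$. Its kernel is $\bC[x_0,q,x_3,\dots,x_n]$, which gives (ii).

Let $l=e=3$. On the subspace where only the coordinates of negative weight are nonzero, all partial derivatives but one vanish. So this subspace has dimension at most $2$, and again the other blocks are trivial. The singular points are fixed by the flow, so they lie in $\bP(\ker\xi)\cong\bP^{n-3}$. At most one of them lies in $\bP(\operatorname{im}\xi)$. Choose a linear form $\ell$ with $\xi(\ell)=0$ that vanishes at none of the others.

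In the chart $\ell=1$, the field $\xi$ kills the equation of $V$. So its coefficients lie in the Jacobian ideal at each singular point of this chart. The Milnor algebras of these points thus define subschemes of $\bC^{n-3}$, and their total length is at most $e^{n-3}$ by B\'ezout's theorem. By \eqref{eq:rho}, $\varrho\le k+e^{n-3}$. Now \eqref{eq:key} gives (iii).
\end{proof}

\section{Bounds in every degree}

\subsection{Proof of Theorem \ref{t:all}}
Part (b) follows from \eqref{eq:key}, since $\varrho\le sk$ by \eqref{eq:rho}.

For (a) we may assume $n\ge3$, by \cite{Sh}. We have to show that $4k>(e^2-1)e^{n-3}$. If $d\ge4$ and there is a linear syzygy, this holds in each case of Lemma \ref{l:lin}, using Lemma \ref{l:exact} in case (ii).

Otherwise Proposition \ref{p:bog} gives $w\le\max\{4,e\}\,k$. Put $T=N/k$, and suppose that $T\ge4e^3/(e^2-1)$. By \eqref{eq:key},
\[
\frac{(T-2e-1)^2}{T-1}\le\frac{\varrho^2}{k\mu}\le\max\{3,e-1\}.
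\]
The left hand side increases with $T$. For $e=2$ it is at least $289/87>3$. For $e=3$ it is at least $169/50>3$. For $e\ge4$ we have $T>4e$, so it exceeds $(2e-1)^2/(4e-1)>e-1$. Each case is a contradiction. \qed

\subsection{Surfaces}

\begin{proposition}\label{p:surf}
If $n=3$, then $k\ge\frac12d(d-2)$.
\end{proposition}

\begin{proof}
For $d=3$ this says that $k\ne1$, which is part of \cite[Theorem 4]{Huh}. Let $d\ge4$. Let $Z$ be a general plane section, of genus $g$, so that $2g-2=d(d-3)$. Let $\tilde V$ be a resolution, with irregularity $\gamma$ and geometric genus $p_g$.

The exceptional curves have a negative definite intersection matrix. So the cohomology sequence of the resolution gives $b_3(V)=2\gamma$ and $b_2(V)\ge2p_g+1$. Also $b_1(V)=0$, and $\chi(V\setminus Z)=1+k$ by \cite{DP}. Hence
\[
k=b_2(V)-1+2g-2\gamma\ge2(g+p_g-\gamma).
\]
If $\chi(\cO_{\tilde V})\ge0$, then $k\ge d(d-3)\ge\frac12d(d-2)$. Otherwise, by Castelnuovo's theorem, $\tilde V$ is ruled over a curve $B$ of genus $\gamma\ge2$. Let $m$ be the degree of $Z\to B$.

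\smallskip\noindent\emph{The case $m=1$.}
The rulings are lines, so there is a birational morphism from a $\bP^1$-bundle over $B$ onto $V$. It is not an isomorphism, since $b_1(V)=0$. As $V$ is normal, it contracts a curve. This curve meets every ruling, so $V$ is a cone, which is excluded.

\smallskip\noindent\emph{The case $m=2$.}
The covering involution of the smooth plane curve $Z$ is linear. It fixes a line pointwise, and this line meets $Z$ transversally. So there are at least $d$ ramification points. By Hurwitz's formula, $k\ge2g-2\gamma\ge\frac12(2g-2+d)=\frac12d(d-2)$.

\smallskip\noindent\emph{The case $m\ge3$.}
Here $3(2\gamma-2)\le d(d-3)$, so $k\ge\frac23d(d-3)$. This suffices for $d\ge6$. For $d=5$ we get $\gamma=2$ and $k\ge8$. For $d=4$ the case cannot occur.
\end{proof}

\subsection{Proof of Corollary \ref{c:K}}
The inequalities follow from Theorem \ref{t:all}(a). For $k=3\cdot2^j$ they give $n\le j+4$, and $(j+4,3)\in K_k$ by \eqref{eq:ex}.

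Let $k=3$. If $n\ge4$, Theorem \ref{t:all}(a) leaves only $(4,3)$. If $n=3$, Proposition \ref{p:surf} leaves only $d=3$. If $n=2$, then $d\le7$ by \cite{Sh}. In the order listed, the seven pairs are realized by a nodal cubic, the quartic $x_0x_1^3+x_2^4=0$, four concurrent lines with a general fifth line, P\l oski's sextic and septic, a cubic surface with a $D_5$ point, and \eqref{eq:ex}. \qed

\section{Large degree: proof of Theorems \ref{t:min} and \ref{t:str}}\label{s:large}

We return to the general coordinates of Section \ref{s:iso}, and assume that
\[
n\ge3,\qquad d\ge(2^{n+2}n!)^3,\qquad k\le\tfrac12de^{n-2}.
\]
Put $m=\lfloor d/2\rfloor-1$ and $\theta=\sum_{j\le m}\dim\bar C_j$.

\subsection{Many syzygies of degree at most $m$}

\begin{lemma}\label{l:tail}
One has $3\theta>\binom{m+1+n}{n}$.
\end{lemma}

\begin{proof}
We replace the two ends of $C$ by the top of the $V$-filtration. Let $\alpha=(m+n)/d<1$ and $b=\binom{m+n}{n}=\sum_{j\le m}\dim R_j$. Set
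\[
C'=\bigoplus_{m<j<\sigma-m}C_j,\qquad T=\bigoplus_{p\in\Sing V}\cV^{n-\alpha}Q_p .
\]
We have $T\subset\cN$, since $\cV^{n-\alpha+1}=0$. By the symmetry of the spectrum, $\dim T$ is the number of spectral numbers $\le\alpha$. Semicontinuity gives $\dim T\ge\mu-(N-b)=b-k$.

Both $C'$ and $T$ lie in $\cV^{>\alpha}$, which is orthogonal to $T$. As $\beta$ preserves $\cV$, Proposition \ref{p:iso} shows that $C'+T$ is isotropic.

The sum is direct. Indeed, an element of $C'\cap T$ is orthogonal to $\cV^{>\alpha}$. By the Euler--Jacobi theorem it is also orthogonal to all polynomials of degree $\le m$. These polynomials map onto $\bigoplus_pQ_p/\cV^{>\alpha}$, because $H^1(\bP^n,\cO(m)\otimes\mathcal J(\alpha V))=0$ by Nadel's vanishing theorem \cite[Theorem 9.4.8]{La}. So the element is zero.

Now \eqref{eq:C} and Proposition \ref{p:dim} give $2(N-dk-2\theta+b-k)\le N-k+\varrho$, that is,
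\[
4\theta\ge2b-\big((2d+1)k-N+\varrho\big).
\]
Our assumptions give $(2d+1)k-N\le3N/d$. By Corollary \ref{c:rho} they also give $\varrho\le(7/d)^{1/3}N$. Since $m+1\ge e/2$, we get
\[
(2d+1)k-N+\varrho\le2Nd^{-1/3}\le\frac{(e/2)^n}{2\,n!}\le\frac b2 .
\]
So $3\theta\ge\frac98b$. Finally $\binom{m+1+n}{n}=\big(1+\frac n{m+1}\big)b<\frac98b$.
\end{proof}

\subsection{From first integrals to a linear syzygy}

\begin{lemma}\label{l:one}
There is a nonzero syzygy of degree $1$.
\end{lemma}

\begin{proof}
Let $\xi$ be a nonzero syzygy of least degree $r$. Its coefficients are coprime, and $1\le r\le m$ by Lemmas \ref{l:lift} and \ref{l:tail}. Let $\xi'$ be any syzygy of degree $\le m$. The ideal $J$ has height $n$, so its Koszul $2$-cycle $\xi\wedge\xi'$ is a boundary. The coefficients of this cycle thus lie in $J$, and they have degree at most $2m<e$. Hence $\xi\wedge\xi'=0$, and $\xi'=h\xi$ for a form $h$.

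Consider the graded vector space
\[
\mathcal H=\{h\in\bC[x_0,\dots,x_n]\mid\deg h\le m-r,\ \dv(h\xi)=0\}.
\]
By Lemma \ref{l:lift}, its restriction to $\{x_0=0\}$ has dimension at least $\theta$. By Lemma \ref{l:tail}, every linear form $\ell$ therefore satisfies a relation
\begin{equation}\label{eq:quad}
h_0+h_1\ell+h_2\ell^2=0\quad\text{on }\{x_0=0\},
\end{equation}
with $h_i\in\mathcal H$ not all zero on that hyperplane. As their degrees are less than $d$, they are not all zero on $F'$ either.

Let $\psi:F\dashrightarrow B$ be the rational map defined by $\mathcal H$, where $B$ is the closure of the image. Quotients of elements of $\mathcal H$ are killed by $\xi$, and $\xi$ is tangent to $F$. So $\dim B\le n-1$. By \eqref{eq:quad} and the primitive element theorem, $\psi|_{F'}$ is generically finite of degree at most $2$ onto its image. This image is then dense in $B$.Let $\iota$ generate the Galois group of $F'\dashrightarrow B$, so that $\iota^2=1$. As $\mathcal H$ is graded, the $d$-th roots of unity normalize this group, and hence commute with $\iota$.

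The projective closure of $F'$ is a smooth hypersurface of degree $d\ge n+2$ in $\bP^n$. Its holomorphic $(n-1)$-forms are the $h\omega$ with $\deg h\le d-n-1$. Distinct degrees of $h$ give distinct characters of the group of $d$-th roots of unity. Therefore $\iota^*\omega=\pm\omega$, and $\iota^*$ preserves the space of linear forms in $x_1,\dots,x_n$. If $\iota^*\omega=-\omega$, then $\iota\ne1$, so $\iota^*\ell=-\ell$ for some linear form $\ell\neq0$. In either case, one of the forms $\omega$, $\ell\omega$ is invariant.

An invariant holomorphic form descends, by the trace, to a holomorphic form on a smooth projective model of $B$. Its pull-back by $\psi$ is holomorphic on any smooth compactification of $F$. It is thus closed, and it restricts to the given form on $F'$. So $\bar C_0\ne0$ or $\bar C_1\neq0$, and Lemma \ref{l:lift} gives $r\le1$.
\end{proof}

\subsection{End of the proofs}
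By Lemma \ref{l:one}, we may apply Lemma \ref{l:lin}. Its cases (i) and (iii) contradict our assumptions on $k$ and $d$, so $f$ has the form \eqref{eq:form}. The converse is in Lemma \ref{l:exact}. This proves Theorem \ref{t:str}.

The lower bound of Theorem \ref{t:min} is \cite{Sh} for $n=2$, and Proposition \ref{p:surf} for $n=3$. For $d\ge(2^{n+2}n!)^3$ it follows from Theorem \ref{t:str} and Lemma \ref{l:exact}, since $\pi(n,d)<\frac12de^{n-2}$. The value $\lceil\pi(n,d)\rceil$ is attained by P\l oski's curves and by the hypersurfaces \eqref{eq:ex}. \qed

\end{document}
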